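\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\odd}{odd}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Odd cycle transversals in cubic plane graphs]{Odd cycle transversals in cubic plane graphs with faces of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The excess $\kappa$ of a plane graph is the total amount by which the sizes of its faces exceed $6$. We prove that a connected cubic plane graph on $n$ vertices has an odd cycle transversal with at most $\sqrt{c_\kappa n}$ edges, where $c_\kappa=\min\{\frac65(\kappa+2),\frac87(\kappa+\frac{11}5)\}$. The case $\kappa=0$ is the bound $\sqrt{12n/5}$, known for fullerene graphs and for cubic polyhedra with faces of size at most $6$. The coefficient $\frac87$ is best possible: for every even $\kappa$, the statement becomes false if $c_\kappa$ is replaced by a number smaller than $\frac87(\kappa+2)$. Bounds on the independence number and the smallest eigenvalue follow.
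\end{abstract}

\maketitle

\section{Introduction}

An \emph{odd cycle transversal} of a graph $G$ is a set of edges meeting every odd cycle. Its minimum size $\tau_{\odd}(G)$ is the number of edges left out by a maximum cut. For triangle-free cubic planar graphs on $n$ vertices, Thomassen~\cite{Tho06} gave a linear upper bound on $\tau_{\odd}$, which Cui and Wang~\cite{CuWa09} lowered to $\frac9{32}n+\frac9{16}$.

Much more is true of \emph{fullerene graphs}, the cubic bridgeless plane graphs whose faces are pentagons and hexagons. Dvo\v r\'ak, Lidick\'y and \v Skrekovski~\cite{DLS12} showed that these satisfy $\tau_{\odd}=O(\sqrt n)$. Faria, Klein and Stehl\'ik~\cite{FKS12} then obtained the sharp bound $\sqrt{12n/5}$, conjectured by Do\v sli\'c and Vuki\v cevi\'c~\cite{DoVu07}. Nicodemos and Stehl\'ik~\cite{NiSt18} extended it to $3$-connected cubic plane graphs with faces of size at most $6$, and noted that it fails once larger faces are allowed. A recent account of the known bounds is given in~\cite{BaFo26}.

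We remove the restriction on the faces altogether, and determine the rate at which large faces weaken the bound. Define the \emph{excess} of a connected plane graph as $\sum_f\max\{|f|-6,0\}$, where $|f|$ is the length of the boundary walk of the face $f$, and put
\[
c_\kappa=\min\left\{\tfrac65(\kappa+2),\ \tfrac87\left(\kappa+\tfrac{11}5\right)\right\}.
\]

\begin{theorem}\label{thm:main}
If $G$ is a connected cubic plane graph on $n$ vertices with excess $\kappa$, then $\tau_{\odd}(G)\le\sqrt{c_\kappa n}$.
\end{theorem}

As $c_0=\frac{12}5$, this contains the bound $\sqrt{12n/5}$ of~\cite{FKS12,NiSt18}. The next theorem shows that the coefficient $\frac87$ cannot be lowered, even if heptagons are the only new faces.

\begin{theorem}\label{thm:lower}
For every even $\kappa\ge0$, there are infinitely many $3$-connected cubic plane graphs $G$ with excess $\kappa$ and all faces of size $5$, $6$ or $7$, such that
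\[
\tau_{\odd}(G)\ge\sqrt{\tfrac87(\kappa+2)n}-5(\kappa+2),\qquad\text{where } n=|V(G)|.
\]
\end{theorem}

Thus, for even $\kappa$, the best constant lies between $\frac87(\kappa+2)$ and $\frac87(\kappa+\frac{11}5)$. We do not determine it exactly when $\kappa>0$.

Our starting point is the method of~\cite{FKS12}, which compares the width of a packing of moats with its area. We also use Thurston's~\cite{Thu98} view of a triangulation as a flat surface with cone points. With large faces, the dual surface may consist of many bulges joined by narrow necks, and a short curve may enclose a large area. We deal with this by a discharging argument on the tree of moats. The constant $\frac87$ comes from a sharp inequality for spheres with four cone points.

Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:cuts}, we turn a packing of $T$-cuts into a family of disjoint curves, and in Section~\ref{sec:moats}, we estimate the moats which they form. Section~\ref{sec:spindles} treats the extremal piece of surface. Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in Sections~\ref{sec:proof} and~\ref{sec:lower}, and Section~\ref{sec:applications} gives two applications.

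\section{Notation and terminology}\label{sec:notation}

Let $G$ be a connected simple cubic plane graph on $n$ vertices, and let $K$ be its dual, which may have loops and parallel edges. Fix $\eps>0$, and make each face of $K$ an equilateral triangle of side $\eps$. This gives a sphere $S$. We write $K_N$ for the triangulation of $S$ obtained by cutting each face into $N^2$ equilateral triangles.

A vertex of degree $d$ has \emph{curvature} $6-d$, and is a \emph{cone point} if $d\ne6$. For $X\subseteq S$, let $p(X)$ and $-\kappa(X)$ be the sums of the positive and of the negative curvatures in $X$, and let $c(X)=p(X)-\kappa(X)$. Then $\kappa(S)$ is the excess of $G$, and $c(S)=12$. By the Gauss--Bonnet formula, the boundary of a disc $D$ turns through a total angle of $(6-c(D))\pi/3$, provided it avoids the cone points.

Put $\omega=e^{i\pi/3}$. Unless we say otherwise, lengths and distances in $S$ are measured in the hexagonal norm
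\[
\|s+t\omega\|=\max\{|s|,|t|,|s+t|\}\qquad(s,t\in\mathbb R),
\]
in charts where the edges are parallel to powers of $\omega$. This norm is invariant under multiplication by $\omega$, and agrees with the Euclidean norm in the directions of the edges. The closed $(\eps/N)$-neighbourhood of a subcomplex of $K_N$ is the union of the triangles meeting it. In particular, the distance between two vertices of $K_N$ is $\eps/N$ times their distance in the graph $K_N$.

The length of a curve $C$ is denoted by $|C|$. The \emph{area} $A(X)$ is normalised so that an equilateral triangle of side $1$ has area $1$; thus $A(S)=\eps^2n$. A \emph{polygon} is a cycle of some $K_N$ which avoids the cone points, and a \emph{patch} is a closed disc bounded by a polygon. We write $x_+=\max\{x,0\}$.

\section{$T$-cuts and contours}\label{sec:cuts}

Let $T$ be the set of odd-degree vertices of a graph $H$. A \emph{$T$-join} is the edge set of a subgraph whose odd-degree vertices are those of $T$, and $\tau(H,T)$ is the minimum size of a $T$-join. A \emph{$T$-cut} is an edge cut with an odd number of vertices of $T$ on each side. Planar duality gives $\tau_{\odd}(G)=\tau(K,T)$; see~\cite{Had75}. We need the following consequence of a theorem of Seymour~\cite{Sey81}.

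\begin{lemma}[Faria, Klein and Stehl\'ik {\cite[Lemma~3.3]{FKS12}}]\label{lem:fks}
Let $H$ be a simple plane triangulation, and let $H'$ be obtained by cutting each face into four triangles at the midpoints of its edges. Then $H'$ has $2\tau(H,T)$ pairwise disjoint inclusion-wise minimal $T$-cuts.
\end{lemma}

Since $G$ is simple, so is $K_3$, and $\tau(K_3,T)=3\tau(K,T)$. Hence $K_6$ has $6\tau_{\odd}(G)$ disjoint minimal $T$-cuts. They are dual to edge-disjoint, and so vertex-disjoint, cycles of a cubic graph. Each cut therefore spans a cyclic strip of triangles, and no triangle lies in two strips.

On each strip, interpolate linearly the function equal to $0$ on one side of the cut and to $\eps/6$ on the other. Its level curves at the values in $(0,\eps/6)$ are called \emph{contours}. Lebesgue measure on these intervals defines the \emph{width} of a family of contours. The following properties are immediate.
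\begin{itemize}
\item[(C1)] The contours are disjoint simple closed curves avoiding the cone points, with odd curvature on either side. Their total width is $\eps\tau_{\odd}(G)$.
\item[(C2)] The contours met by a path of length $L$ have width at most $L$.
\item[(C3)] The area covered by a family of contours is the integral of $2|C|$ over the family.
\end{itemize}
A dense set of contours are polygons, so by continuity our estimates for polygons apply to all contours.

For $X\subseteq S$, let $\mu(X)$ be the width of the contours contained in $X$, and define
\[
\Phi(X)=2\mu(X)-A(X).
\]
Our aim is to show that $\Phi(S)\le c_{\kappa(S)}$, whatever the value of $\eps$.

\section{Patches, moats and regions}\label{sec:moats}

We begin with the classical method of inner parallel curves, adapted to the hexagonal norm. The last assertion below is an analogue of the inequality of Fiala~\cite{Fia41} and Huber~\cite{Hub54}. Discrete inequalities of this kind, for curvature of one sign, appear in~\cite{ABH18,Jus07}.

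\begin{lemma}\label{lem:sweep}
Let $D$ be a patch, and let $D_t=\{x\in D:\dist(x,\partial D)>t\}$. For a dense set of the values $t>0$ with $D_t\neq\emptyset$, the components of $D_t$ are the interiors of disjoint patches, whose total perimeter $P(t)$ satisfies
\[
P(t)\le|\partial D|-\int_0^t(6-c(D_s))\,ds.
\]
If $p(D)\le5$, then $|\partial D|^2\ge(6-p(D))A(D)$.
\end{lemma}

\begin{proof}
Let $\partial D$ be a cycle of $K_N$, and let $d=\dist(\cdot,\partial D)$. For each integer $k\geq0$, the set $Y_k=\{d\le k\eps/N\}$ is a subcomplex. On a triangle of $Y_{k+1}$ not in $Y_k$, the function $d-k\eps/N$ is the distance to the vertices and sides of that triangle lying in $Y_k$. So $d$ is piecewise linear, has level lines parallel to edges, and is concave on each triangle.

For all but finitely many $t$, the boundary of $D_t$ therefore consists of disjoint simple closed curves avoiding the vertices of $K_N$. They are polygons if $t/\eps$ is rational. The components of $D_t$ are discs, because $S\setminus D_t$ is connected. A reflex corner of $D_t$ can only occur where the boundary crosses an edge, and has an angle of at most $2\pi/3$ on each side of that edge.

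The corners thus have exterior angle $-\pi/3$, $\pi/3$ or $2\pi/3$, and contribute $1$, $-1$ or $-3$, respectively, to $P'(t)$. By the Gauss--Bonnet formula, $P'(t)\le-(6-c(D_t))$ as long as $D_t\ne\emptyset$. Every segment of a positive level set of $d$ has smaller values of $d$ on at least one side, so $P$ has no upward jumps. Integration gives the first inequality.

If $p(D)\le5$, then $(P^2)'\le-2(6-p(D))P$. The second inequality follows, since $A(D)=\int2P(t)\,dt$.
\end{proof}

By (C1), exactly one side of each contour has curvature at most $5$; this is its \emph{inside}. Call two contours equivalent if their insides contain the same cone points. An equivalence class, together with the annuli between its members, forms an open annulus without cone points, called a \emph{moat}. Distinct moats are disjoint. The complement of a moat $M$ has two components, its inside $I$ and its \emph{outside}.

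The \emph{slope} of $M$ is the odd positive integer $a=6-c(I)$, and its \emph{width} is $w=\mu(M)$. A polygon in $M$ is \emph{essential} if it separates the inside from the outside, and the \emph{waist} $\ell$ of $M$ is the infimum of the lengths of essential polygons. The \emph{height} of a contour of $M$ is the width of the contours of $M$ inside it. The letters $a,w,\ell$ always refer to the moat $M$, and $w',\ell'$ to a moat $M'$.

\begin{lemma}\label{lem:moat}
If an essential polygon $\Gamma$ of a moat $M$ surrounds all contours of height less than $x$, then $|\Gamma|\ge\ell+ax$. Consequently,
\begin{equation}\label{eq:moat}
\Phi(M)\le2w-2\ell w-aw^2\le\tfrac1a(1-\ell)_+^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be the patch bounded by $\Gamma$ which contains the inside $I$ of $M$. For $t<x$ we have $I\subseteq D_t$ by (C2). So $c(D_t)=6-a$, and one boundary component of $D_t$ is essential. Lemma~\ref{lem:sweep} gives $\ell\le|\Gamma|-at$, and we let $t\to x$. Now (C3) gives $A(M)\ge2\ell w+aw^2$.
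\end{proof}

A moat with inside $I$ is \emph{light} if $p(I)\le5$, and \emph{heavy} otherwise. The \emph{regions} are the components of what remains of $S$ after the heavy moats are removed.

\begin{lemma}\label{lem:region}
Every region $X$ satisfies $5\mu(X)^2\le(p(X)+\kappa(X))A(X)$. In particular, $\Phi(X)\le\frac15(p(X)+\kappa(X))$.
\end{lemma}

\begin{proof}
Call the union of a light moat and its inside a \emph{cap}. Two caps cannot cover $S$, as $p(S)\ge12$, so they are nested or disjoint. Every moat in a cap is light, and its own cap lies in that cap. Hence each cap lies in one region. By the Cauchy--Schwarz inequality, the desired inequality passes from disjoint caps to any set which contains them and contains no further contours. It therefore suffices to prove it for a cap $U=M\cup I$, assuming by induction that it holds for $I$.

Put $p=p(I)$ and $m=p(I)+\kappa(I)$. As $p\le5$ and $m\ge\max\{p,1\}$, we have $6-p\ge5/m$. Let $F(x)$ be the area inside the contour $C_x$ of $M$ of height $x$. The function $F$ is increasing, and Lemma~\ref{lem:sweep} gives $F'(x)=2|C_x|\ge2\sqrt{5F(x)/m}$ for all but finitely many $x$. Therefore
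\[
\sqrt{A(U)}\ge\sqrt{A(I)}+w\sqrt{5/m}\ge(\mu(I)+w)\sqrt{5/m}.\qedhere
\]
\end{proof}

The next lemma shows that one unit of negative curvature cannot hide a wide moat behind a short curve.

\begin{lemma}\label{lem:narrow}
Let $D$ be a patch with $c(D)=5$, let $M$ be a moat in $D$, and let $Y$ be the component of $S\setminus M$ contained in $D$. Suppose that the set of points of $D$ at distance less than $\dist(\partial D,Y)$ from $\partial D$ has $\kappa\le1$. If every point of negative curvature in $D$ is at distance at least $h\ge0$ from $\partial D$, then
\[
|\partial D|\ge\frac{2aw}{a+2}+\min\left\{\frac{aw}{a+2},\,h\right\}.
\]
\end{lemma}

\begin{proof}
Put $s=2w/(a+2)$, and let $\delta>0$ be small. Name the contours of $M$ of heights $s$ and $w-\delta$ as $C$ and $C'$, in such a way that $C'$ separates $C$ from $\partial D$. By (C2), $t^*=\dist(\partial D,C)\ge w-s-\delta$. Choose $t\in(t^*-\delta,t^*)$ as in Lemma~\ref{lem:sweep}. We have $c(D_u)\le6$ for $u\le t$, and $c(D_u)\le5$ for $u<h$. Hence the boundary $\Gamma$ of the component of $D_t$ containing $C$ satisfies
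\[
|\Gamma|\le|\partial D|-\min\{t,h\}.
\]
The polygon $\Gamma$ separates $C$ from $\partial D$, and passes within $\delta$ of $C$. If it meets $C'$, then $|\Gamma|\ge2(w-s-2\delta)$ by (C2). Otherwise it is an essential polygon between $C$ and $C'$, and $|\Gamma|\ge as$ by Lemma~\ref{lem:moat}. Since $as=2(w-s)=2aw/(a+2)$, the result follows as $\delta\to0$.
\end{proof}

\section{Cones and spindles}\label{sec:spindles}

The \emph{standard cone} is the quotient of $\mathbb C$ by multiplication by $\omega$. Its apex has degree $1$. The points at distance $r$ from the apex form a \emph{circle}, which has length $r$, has a single corner, and bounds a \emph{ball} of area $r^2$.

Call a moat \emph{conical} if $a=1$, $\ell<\frac17$ and $w>\frac37$. Such a moat can be completed to a cone.

\begin{lemma}\label{lem:cone}
Let $M$ be a conical moat. One can cut $M$ along a closed curve and replace the inner part by a ball of the standard cone, so that the resulting open disc $\widehat M$ has the apex as its only cone point, and contains an open ball of the standard cone of radius $R$, where
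\[
\Phi(M)\le2R-A(\widehat M)-\tfrac67\ell.
\]
\end{lemma}

\begin{proof}
Develop $M$ into $\mathbb C$. As $a=1$, the holonomy around $M$ is a rotation through $\pi/3$ preserving the triangular lattice. Its centre is a lattice point, which we take as the origin. The norm of the developed position is then a well-defined function $\rho$ on $M$.

Let $\Gamma$ be an essential polygon whose length $L<\frac17$ is close to $\ell$. Starting at any of its points, $\Gamma$ develops to a path from some $z$ to $\omega z$. Since $\|\omega z-z\|=\|z\|$, we have $\rho\le L$ on $\Gamma$.

The contours of $M$ inside $\Gamma$ have width at most $L-\ell$ by Lemma~\ref{lem:moat}, and those meeting $\Gamma$ have width at most $L/2$ by (C2). As $w>3\ell$, the remaining ones have width greater than some $t>2L$. So the set $Z$ of points on or outside $\Gamma$ at distance at most $t$ from $\Gamma$ is a compact subset of $M$. A point of $Z$ at distance exactly $t$ is joined to $\Gamma$ by a straight segment of length $t$: among the shortest paths, take one of least Euclidean length. At such a point, $\rho\ge t-L>L$.

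Choose $\rho_1$ with $L<\rho_1<\min\{t-L,\frac17\}$. The set $\{x\in Z:\rho(x)=\rho_1\}$ is a compact $1$-manifold separating $\Gamma$ from the outside of $M$, so one of its components does so too. This component develops along the hexagon $\|z\|=\rho_1$, and hence all its corners turn by $\pi/3$ in the same direction. By the Gauss--Bonnet formula it has exactly one corner, which is convex as seen from the inside. It thus has a neighbourhood isometric to a neighbourhood of the circle of radius $\rho_1$. Cut along it and insert the ball of radius $\rho_1$, to obtain $\widehat M$.

Extend this neighbourhood to a maximal annulus $\{\rho_0<\rho<R\}$ of the standard cone embedded in $M$. Its circles are essential polygons for a dense set of radii, so $\ell\le\rho_0<\frac17$. The positive level sets of $\rho$ are disjoint $1$-manifolds, so the extension only stops on reaching the boundary of $M$. We can therefore travel from the outside of $M$ to its inside by moving radially and then along at most half of the innermost circle. By (C2),
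\[
w\le R-\rho_0+\tfrac12\rho_0.
\]
Moreover, $A(M)\ge A(\widehat M)-\rho_0^2$. Hence $\Phi(M)\le2R-A(\widehat M)-\rho_0(1-\rho_0)$, and $\rho_0(1-\rho_0)\ge\frac67\ell$.
\end{proof}

A \emph{spindle} is a sphere with the same local structure as $S$, whose cone points are two points $u,u'$ of degree $1$, and either two points $v,v'$ of degree $5$ or one point $v=v'$ of degree $4$.

\begin{lemma}\label{lem:spindle}
Let $\Sigma$ be a spindle, and let $m$ be the minimum total length of two paths joining $u,u',v,v'$ in pairs. Then $m^2\le\frac{16}7A(\Sigma)$.
\end{lemma}

\begin{proof}
We first describe $\Sigma$, using the Euclidean metric. There is no simple geodesic loop at $u$ avoiding the other cone points: by the Gauss--Bonnet formula, it would split the angle $\pi/3$ at $u$ into two positive multiples of $\pi/3$. So a growing ball about $u$ stays embedded until it reaches a cone point. The chord from this point to itself cuts off an equilateral triangle with two sides identified, which occupies an angle of $2\pi/3$ at the point. The point is therefore not $u'$, and we may call it $v$.

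If $v\ne v'$, the rest of $\Sigma$ has angle $\pi$ at $v$, so it is bounded by a closed geodesic. The parallel closed geodesics sweep out a cylinder until they reach a cone point. This has angle at least $\pi$, so it is $v'$. If $v=v'$, we let the cylinder have height $0$. What remains is a disc containing $u'$, bounded by a geodesic loop at $v'$. Cutting it along a shortest path from $u'$ to $v'$ gives a second equilateral triangle.

Place the first triangle in $\mathbb C$ with vertices $0,\xi,\omega\xi$, where $0$ represents $u$, and unroll the cylinder into a strip along the line through $\xi$ and $\omega\xi$. Some copy $\eta$ of $v'$ projects orthogonally onto the segment $[\xi,\omega\xi]$. The two copies of the second triangle at $\eta$ have their apexes at $\eta+\xi$ and $\eta+\omega\xi$. The segments from $0$ to these apexes stay within the triangles and the strip, as do the segments $[0,\eta]$ and $[\xi,\eta+\xi]$. Hence
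\begin{equation}\label{eq:pairings}
m\le\min\bigl\{2\|\xi\|,\ 2\|\eta\|,\ \|\eta-\xi\|+\|\eta+\omega\xi\|,\ \|\eta-\omega\xi\|+\|\eta+\xi\|\bigr\}.
\end{equation}
Also $A(\Sigma)=2(\xi\wedge\eta+\eta\wedge\omega\xi)$, where $\wedge$ is the determinant in the basis $1,\omega$.

Both expressions are invariant under $(\xi,\eta)\mapsto(\eta,\omega\xi)$, and the direction of $\eta$ lies between those of $\xi$ and $\omega\xi$. So we may assume that $\xi$ and $\eta$ lie in the sector spanned by $1$ and $\omega$, with $\xi\wedge\eta\ge0$. Write
\[
\xi=(\alpha-x)+x\omega,\qquad\eta=y+(\beta-y)\omega,\qquad0\le x\le\alpha,\quad0\le y\le\beta.
\]
Then $A(\Sigma)=2(\alpha\beta-xy)$, and $\xi\wedge\eta\ge0$ means that $x/\alpha+y/\beta\le1$. With $z=\min\{x,y\}$, we have $\|\xi\|=\alpha$, $\|\eta\|=\beta$, and
\[
\|\eta+\omega\xi\|=\alpha+\beta-z,\qquad
\|\eta-\xi\|=\max\{|\alpha-x-y|,|\beta-x-y|,|\alpha-\beta|\}.
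\]
These formulas are symmetric in $(\alpha,x)$ and $(\beta,y)$, so assume $\alpha\le\beta$. Then $x+y\le\beta$ and $xy\le\frac14\alpha\beta$. Rescale so that $m=16$. By~\eqref{eq:pairings},
\[
\alpha\ge8\qquad\text{and}\qquad z+\min\{\alpha,x+y\}\le\alpha+2\beta-16,
\]
and we must show that $\alpha\beta-xy\ge56$.

If $\beta\ge10$, then $\alpha\beta-xy\ge\frac34\alpha\beta\ge60$. So let $\alpha=8+s$ and $\beta=8+t$, where $0\le s\le t<2$. If $x+y\le\alpha$, then $8xy\le(z+x+y)^2\le(8+s+2t)^2$, whence
\[
\alpha\beta-xy\ge56+6s+4t+st-\tfrac18(s+2t)^2\ge56+4t-\tfrac98t^2\ge56.
\]
If $x+y>\alpha$, then $z\le2t\le\beta/2$, so $xy\le z(\beta-z)\le2t(8-t)$, whence
\[
\alpha\beta-xy\ge8(8+t)-2t(8-t)=56+2(2-t)^2.\qedhere
\]
\end{proof}

\section{Packing moats in arbitrary triangulations}\label{sec:proof}

The regions and the heavy moats are the vertices and edges of a tree. Direct each heavy moat from its inside to its outside. For a region $X$, let $i$ and $o$ be the numbers of heavy moats entering and leaving $X$. Let $i_1$ and $i_3$ count the entering moats of slope $1$ and of slope at least $3$. When a region is under discussion, we abbreviate $p(X)$ and $\kappa(X)$ to $p$ and $\kappa$. Adding up the curvature of $S$ gives
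\begin{equation}\label{eq:gb}
\sum_{\text{leaving}}(6+a)+\sum_{\text{entering}}(6-a)+p-\kappa=12.
\end{equation}
A region is \emph{special} if all the heavy moats incident to it have slope $1$, and it is of one of the following types.
\[
\begin{array}{l|cccc}
&i&o&p&\kappa\\\hline
\text{tip}&0&1&6&1\\
\text{step}&1&1&1&1\\
\text{neck}&0&2&0&2\\
\text{belt}&2&0&2&0
\end{array}
\]

\begin{lemma}\label{lem:count}
Every region which is not special satisfies
\[
13(o+p+3\kappa)+57i_1+111i_3\ge148.
\]
\end{lemma}

\begin{proof}
Suppose the inequality fails, and put $q=o+p+3\kappa$. Then $i\le2$, and $q\equiv i\pmod2$ by~\eqref{eq:gb}. Note that a region with $i=o=1$ contains a cone point, since its two moats are distinct.

If $i=2$, then $i_3=0$ and $\kappa=0$, so~\eqref{eq:gb} shows that the region is a belt.

If $i=i_3=1$, then $q=1$. The case $o=1$ is excluded by the note above, and the case $p=1$ by~\eqref{eq:gb}.

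If $i=i_1=1$, then $q\le5$, so $\kappa\le1$ and $p\le5$. Now~\eqref{eq:gb} forces one leaving moat, of slope $1$, and $p=\kappa$. The region is a step.

If $i=0$, then $q\le10$, so $o\ge1$ by~\eqref{eq:gb}. When $o=1$, the region is the inside of a heavy moat, so $p\ge6$ and $\kappa\ge1$, and it is a tip. When $o\ge2$, we have $\kappa\le2$, and~\eqref{eq:gb} shows that it is a neck.
\end{proof}

We now assign to each heavy moat $M$ a \emph{toll} $b(M)$, which the region it leaves will pay to the region it enters. Unless $M$ leaves a neck, put
\begin{equation}\label{eq:toll}
b(M)=\begin{cases}\max\{\Phi(M)+\frac4{35},\ \frac47\}&\text{if }a=1,\\[2pt]\frac{13}{70}(a+5)&\text{if }a\ge3.\end{cases}
\end{equation}
By~\eqref{eq:moat}, $b(M)\le\frac{13}{70}(a+5)$ in both cases. We shall also use the following consequence of~\eqref{eq:moat}: if $M$ and $M'$ have slope $1$ and $\ell\ge\frac23w'$, then
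\begin{equation}\label{eq:pair}
\Phi(M)+\Phi(M')\le\left(1-\tfrac23w'\right)^2+2w'-w'^2\le\tfrac65.
\end{equation}

\begin{lemma}\label{lem:neck}
The moats $M,M'$ leaving a neck $X$ can be given tolls of at least $\frac47$ so that $\Phi(X)+b(M)+b(M')\le2$, and so that $M$, and likewise $M'$, satisfies one of the following:
\begin{itemize}
\item[(a)] $\Phi(M)-b(M)\le-\frac4{35}$;
\item[(b)] $M$ is conical, and $\Phi(M)-b(M)\le2R-A(\widehat M)-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The neck contains at most two moats. Each has slope $7$ and surrounds a single vertex of degree $7$. Let $r\ge r'\ge0$ be their widths, an absent moat having width $0$, and put $\sigma=\min\{\frac17,r+r'\}$. By~\eqref{eq:moat}, $\Phi(X)\le2\sigma$.

If $\ell\ge\frac23w'$ or $\ell'\ge\frac23w$, define the tolls by~\eqref{eq:toll}. Then (a) holds, and by~\eqref{eq:pair},
\[
\Phi(X)+b(M)+b(M')\le\tfrac27+\max\left\{\tfrac65+\tfrac8{35},\ \tfrac{39}{35}+\tfrac47\right\}<2.
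\]

Otherwise, put $b(M)=b(M')=1-\sigma$. We claim that $\sigma\le\frac67\ell$. We may assume that $r>0$, so that $X$ has two vertices of degree $7$. Let $D\supset X$ be a patch bounded by an essential polygon of $M$ of length less than $\frac23w'$. The conclusion of Lemma~\ref{lem:narrow} fails for $D$ and $M'$, with $h=0$. So both vertices of degree $7$ in $X$ are closer to $\partial D$ than the outside of $M'$ is, and hence closer than every other cone point of $D$. Lemma~\ref{lem:narrow} therefore applies to the moat of width $r$, with $h=r'$, and gives
\[
|\partial D|\ge\tfrac{14}9r+\tfrac79r'\ge\tfrac76(r+r').
\]
This proves the claim.

If $M$ is conical, (b) now follows from Lemma~\ref{lem:cone}. If not, then $\ell\ge\frac17$ or $w\le\frac37$, so $\Phi(M)\le\frac{36}{49}$ by~\eqref{eq:moat}. Then $\Phi(M)-b(M)\le-\frac6{49}<-\frac4{35}$. The same argument applies to $M'$.
\end{proof}

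Every heavy moat of slope $1$ now has a toll of at least $\frac47$, and satisfies (a) or (b). Since $A(\widehat M)\ge R^2$, it satisfies $\Phi(M)\le b(M)$ in either case.

\begin{lemma}\label{lem:local}
Every region $X$ satisfies
\begin{equation}\label{eq:local}
\Phi(X)+\sum_{\text{\rm entering}}\bigl(\Phi(M)-b(M)\bigr)+\sum_{\text{\rm leaving}}b(M)\le\tfrac15p+\tfrac{33}{35}\kappa+\tfrac4{35}(1-i).
\end{equation}
\end{lemma}

\begin{proof}
Denote the left side by $\Lambda$. For a neck, \eqref{eq:local} is part of Lemma~\ref{lem:neck}.

Suppose $X$ is not special. Entering moats of slope at least $3$ have $\Phi(M)\le\frac13<\frac{24}{70}$. So by Lemma~\ref{lem:region} and~\eqref{eq:gb},
\begin{align*}
70\Lambda&\le14(p+\kappa)+13\sum_{\text{leaving}}(a+5)-\sum_{\text{entering},\ a\ge3}\bigl(13(a+5)-24\bigr)\\
&=14(p+\kappa)+13(12-o-p+\kappa)-65i_1-119i_3.
\end{align*}
By Lemma~\ref{lem:count}, this is at most $14p+66\kappa+8(1-i)$, as required.

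Suppose $X$ is a step, entered by $M'$ and left by $M$. We need $\Lambda\le\frac87$. If $b(M)=\frac47$, then $\Lambda\le\frac25+\frac47<\frac87$. Otherwise, apply Lemma~\ref{lem:narrow} to $M'$ and the patches bounded by essential polygons of $M$. This gives $\ell\ge\frac23w'$, so by~\eqref{eq:pair},
\[
\Lambda\le\tfrac25+\tfrac65-\tfrac47+\tfrac4{35}=\tfrac87.
\]

Suppose $X$ is a tip, left by $M$. We need $\Lambda\le\frac{79}{35}$. Count each cone point of $X$ with multiplicity equal to the absolute value of its curvature. The insides of the moats in $X$ then give a laminar family of distinct odd subsets of a $7$-element set, so there are at most $10$ such moats. One of slope $1$ surrounds five units of positive curvature and no negative curvature, so there is at most one of these. By Lemma~\ref{lem:narrow}, its width is at most $\frac32\ell$, and each of the others has width at most $\frac56\ell$. Hence $\mu=\mu(X)\le9\ell$. Lemma~\ref{lem:region} and~\eqref{eq:moat} give
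\begin{equation}\label{eq:tip}
\Phi(X)+\Phi(M)\le2\mu-\tfrac57\mu^2+\left(1-\tfrac19\mu\right)^2\le1+\tfrac{224}{199}<\tfrac{15}7.
\end{equation}
Thus $\Lambda\le\max\{\frac{15}7+\frac4{35},\frac75+\frac47\}=\frac{79}{35}$.

Finally, suppose $X$ is a belt, entered by $M$ and $M'$. We need $\Lambda\le\frac25-\frac4{35}=\frac27$. This follows from Lemma~\ref{lem:region} if either moat satisfies (a). So let both satisfy (b), with radii $R$ and $R'$. Then $\Sigma=\widehat M\cup X\cup\widehat{M'}$ is a spindle. The circles in the two balls and the contours in $X$ are disjoint, and each separates one of $u,u',v,v'$ from the other three. Hence, as in (C2), the number $m$ of Lemma~\ref{lem:spindle} is at least $R+R'+\mu(X)$. Therefore
\[
\Lambda\le2m-A(\Sigma)-2\le2m-\tfrac7{16}m^2-2\le\tfrac27.\qedhere
\]
\end{proof}

The dual form of Theorem~\ref{thm:main} follows by summation.

\begin{theorem}\label{thm:dual}
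If $\kappa(S)=\kappa$, then $\Phi(S)\le c_\kappa$.
\end{theorem}

\begin{proof}
Add~\eqref{eq:local} over all regions. The tolls cancel, and $\sum(1-i)=1$ because a tree has one more vertex than it has edges. As $p(S)=12+\kappa$,
\[
\Phi(S)\le\tfrac15(12+\kappa)+\tfrac{33}{35}\kappa+\tfrac4{35}=\tfrac87\left(\kappa+\tfrac{11}5\right).
\]
This equals $c_\kappa$ when $\kappa\ge2$.

Now let $\kappa\le1$. If there is no heavy moat, then $\Phi(S)\le\frac15(12+2\kappa)\le c_\kappa$ by Lemma~\ref{lem:region}. Otherwise $\kappa=1$, and the inside of every heavy moat contains the vertex of degree $7$ and exactly six units of positive curvature. Two such insides cannot cover $S$, since $p(S)=13$. They would therefore be nested, and contain the same cone points. So there is just one heavy moat, and it leads from a tip to a region with $p=7$ and no negative curvature. By~\eqref{eq:tip} and Lemma~\ref{lem:region}, $\Phi(S)\le\frac{15}7+\frac75<\frac{18}5=c_1$.
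\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\tau=\tau_{\odd}(G)>0$. Take $\eps=\tau/n$. By (C1), $\Phi(S)=2\eps\tau-\eps^2n=\tau^2/n$, and Theorem~\ref{thm:dual} gives $\tau^2\le c_\kappa n$.
\end{proof}

\section{Chains of spindles}\label{sec:lower}

We first build, from unit triangles, a spindle which attains the bound of Lemma~\ref{lem:spindle}. Take two wheels with hubs $v,v'$ and rims $zx_1x_2x_3x_4$ and $zx_1'x_2'x_3'x_4'$, sharing only the vertex $z$. Add the four triangles $zx_1x_1'$, $zx_4x_4'$, $x_2x_3y$ and $x_2'x_3'y'$, where $y$ and $y'$ are new vertices. The result is a disc of area $14$. It is bounded by two straight paths of length $5$, which meet at angles of $\pi/3$ at $y$ and $y'$.

Take two balls of radius $7$ in the standard cone. Glue one along each path, with the corner of the first at $y$ and the corner of the second at $y'$. Then glue together the remaining boundary paths of length $2$. All vertices other than $v$, $v'$ and the two apexes have degree $6$. We obtain a spindle $\Sigma_0$ of area $49+49+14=112$, containing balls of radii $7,7,1,1$ with disjoint interiors about its cone points.

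\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=\frac12(\kappa+2)$ and $N\ge2$. Cut each triangle of $\Sigma_0$ into $N^2$ triangles, regarded as having side $1$, and remove the open ball of radius $5$ about each apex. This leaves an annulus bounded by two $5$-cycles. On each of these, one vertex lies in four triangles and the others lie in three.

Glue $k$ copies of the annulus in a row, never identifying two vertices which lie in four triangles. Close both ends with a wheel of five triangles. The result is a simple triangulation of the sphere with degrees $5$, $6$ and $7$. It has two vertices of degree $7$ at each of the $k-1$ junctions, and no others. Its dual $G$ is a $3$-connected cubic plane graph with excess $\kappa$, and
\[
n=k(112N^2-50)+10\le112kN^2.
\]

In each copy, the strips between consecutive circles about a removed apex consist of $2j+1$ triangles, for $5\le j<7N$. Those about $v$ and $v'$ consist of $5(2j+1)$ triangles, for $0\le j<N$. These strips correspond to $k(16N-10)$ disjoint odd cycles of $G$. Hence
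\[
\tau_{\odd}(G)\ge16kN-10k\ge\sqrt{\tfrac{16}7kn}-10k=\sqrt{\tfrac87(\kappa+2)n}-5(\kappa+2).\qedhere
\]
\end{proof}

The same spindle bears on a refinement stated in~\cite[Theorem~1.1]{NiSt18}. This asserts that $\tau_{\odd}\le\sqrt{(f_5+3f_3)n/5}$ for $3$-connected cubic plane graphs of excess $0$, where $f_j$ is the number of faces of size $j$. Take $k=1$ above, remove balls of radius $3$ instead of $5$, and close each end with one triangle. The dual has excess $0$, $f_3=0$, $f_4=f_5=4$, $n=112N^2-16$ and $\tau_{\odd}\ge16N-6>\sqrt{4n/5}$. So the refinement can fail when there are faces of size $4$. The bound $\sqrt{12n/5}$ of~\cite{NiSt18} is unaffected.

\section{Independent sets and smallest eigenvalues}\label{sec:applications}

Two of the deductions made for fullerene graphs in~\cite{FKS12} now apply to all connected cubic plane graphs. Let $\alpha(G)$ be the independence number of $G$, and $\lambda_n(G)$ the smallest eigenvalue of its adjacency matrix.

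\begin{corollary}
If $G$ is a connected cubic plane graph on $n$ vertices with excess $\kappa$, then
\[
\alpha(G)\ge\tfrac12n-\tfrac12\sqrt{c_\kappa n}\qquad\text{and}\qquad\lambda_n(G)\le-3+4\sqrt{c_\kappa/n}.
\]
\end{corollary}

\begin{proof}
Put $\tau=\tau_{\odd}(G)$. Deleting one end of each edge of a minimum odd cycle transversal leaves a bipartite graph on at least $n-\tau$ vertices, so $\alpha(G)\ge\frac12(n-\tau)$. The $\pm1$ vector of a maximum cut has Rayleigh quotient $-3+4\tau/n$. Both bounds now follow from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
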